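\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\osc}{\mathop{\rm osc}}

\begin{document}

\title{The effective temperature of a finite region}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article studies how the deviations from the fluctuation-dissipation theorem in an aging system depend on the observable. For spin models with bounded finite-range interactions and single-spin dynamics with detailed balance, we prove that a local observable and its Gibbs average over a finite region, at fixed boundary, have the same fluctuation-dissipation plot up to an equilibrium shift. The error is set by the square root of the entropy produced in the region and is otherwise independent of the time difference. A region thus inherits the effective temperature of its boundary, at any coupling strength. With two Gibbs states and bounded responses, all local observables share one plot. A relation valid for finite perturbations is also derived.
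\end{abstract}

\tableofcontents

\section{Introduction}

A temperature is useful because it is shared: different observables, different parts of a sample and different thermometers agree on its value. In equilibrium this follows from the Gibbs measure. Aging systems, such as glasses and coarsening magnets, are not described by that measure, and any such agreement has to come from the dynamics.

The {\it effective temperature}, $T_{\rm eff}$, is read from the deviations from the fluctuation-dissipation theorem (FDT)~\cite{Cuku1,Cukupe,Cuku3}. The thesis of the review~\cite{review} is that it behaves as a temperature when the dynamics are slow, the energy is bounded and little entropy is produced. It should then be independent of the observable, uniform in space, and measurable with a thermometer. The analytic support given there comes from mean-field models. The review leaves open when observables must agree. They do not in trap models, where the result also depends on how the field enters the transition rates~\cite{Fielding,Ritort}. A criterion based on the uniformity of the phase-space distribution was tested in models with a single relaxation time~\cite{Martens}.

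Less is established for short-range interactions. Cugliandolo, Dean and Kurchan~\cite{Cudeku} bounded the violation of the FDT by $\int dt\,\sqrt{\sigma}$, with $\sigma$ the entropy production rate per degree of freedom. This gives no information in the aging regime, where the integral is not small. Arguments that reach that regime assume some form of stochastic stability~\cite{Frmepape,Parisi,Kurchan}. The work closest to ours is by Montanari and Ricci-Tersenghi~\cite{Mori}. They computed the aging of {\it weakly} coupled spins from that of their neighbours, and supported the site independence of $T_{\rm eff}$ with simulations. On the rigorous side, a small entropy production is known to imply local equilibrium of the {\it one-time} distribution~\cite{Holley,Liu}. It also bounds the response to changes of the {\it kinetic barriers}~\cite{kinetic}. Neither result controls the response to a field that changes the energy and acts for an arbitrarily long time.

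Here we control that response. Let $A$ and $B$ be observables in a finite region, and let $\hat A$ and $\hat B$ be their Gibbs averages over the region with the surrounding spins held fixed. We prove that, for typical positions and times in the aging regime, the correlation and the integrated linear response satisfy
\begin{equation}
C_{AB}\simeq C_{\hat A\hat B}\;,\qquad\qquad
\chi_{AB}\simeq \chi_{\hat A\hat B}+\beta\,\big\langle \widehat{AB}-\hat A\hat B\big\rangle\;.
\label{eq:main}
\end{equation}
The last term is the equilibrium susceptibility of the region. The whole violation of the FDT is therefore carried by the boundary. In other words, the violation obeys the Dobrushin--Lanford--Ruelle (DLR) equations that define Gibbs states. We assume no scaling form, no stochastic stability and no weak coupling, and the field is sent to zero first. To our knowledge this is the first model-independent theorem on the observable dependence of $T_{\rm eff}$ that reaches the aging regime of short-range systems.

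Section~\ref{sec:def} fixes the setting. The estimates are stated and proved in Sect.~\ref{sec:insight}. Section~\ref{sec:req} applies them to the properties expected of a temperature, and Sect.~\ref{sec:meas} lists some predictions. Section~\ref{sec:concl} says what remains unproved.

\section{Definitions}
\label{sec:def}

\subsection{Canonical setting}

We take $N$ spins $s_i$, each with at most $q$ values, coupled to a bath at temperature $T=1/\beta>0$, with $k_B=1$. Site $i$ has a neighbourhood $V_i\ni i$ of at most $z$ sites, and $j\in V_i$ if and only if $i\in V_j$. A {\it move} $s\to s'$ changes one spin, say $s_i$. Its rate $w(s,s')$ depends only on the new value and on the spins in $V_i$. We assume that, for all moves,
\begin{equation}
0<w_-\le w(s,s')\le w_+\;,\qquad \pi(s)\,w(s,s')=\pi(s')\,w(s',s)\;,
\label{eq:rates}
\end{equation}
with $\pi\propto e^{-\beta H}$. The initial distribution is arbitrary. This covers heat-bath and Metropolis dynamics of Ising, Potts, Edwards--Anderson and multi-spin models with bounded couplings, on any graph of bounded degree. All estimates hold sample by sample.

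We write $\nabla O=O(s')-O(s)$ and $\|O\|=\max_s|O(s)|$. With sums over the moves at site $i$,
\begin{equation}
L_iO(s)=\sum_{s'}w\,\nabla O\;,\qquad\qquad \Gamma_i(O)(s)=\sum_{s'}w\,(\nabla O)^2\;.
\end{equation}
The generator is $L=\sum_iL_i$, and $\Gamma(O)=\sum_i\Gamma_i(O)=L(O^2)-2OLO$. Gibbs averages are denoted $\pi(O)$. The distribution at time $t$ is $f_t\pi$, and $\langle O\rangle_t=\pi(f_tO)$. By detailed balance $L$ is self-adjoint with respect to $\pi$ and $\partial_tf=Lf$. Moreover $f_t>0$ for $t>0$, and $e^{tL}$ contracts both $\|O\|$ and $\pi(|O|)$.

\subsection{Correlations and responses}

Fix $t$ and let $u_{t'}=e^{(t-t')L}A$. The two-time correlation is
\begin{equation}
C_{AB}(t,t')=\langle A(t)B(t')\rangle=\langle Bu_{t'}\rangle_{t'}\;.
\end{equation}
Under $H\to H-hB$, detailed balance fixes only the antisymmetric part of the change of the rates:
\begin{equation}
w\;\to\; w\,\big[1+\beta h\,\big(\tfrac12\nabla B+m\big)+o(h)\big]\;,\qquad m(s,s')=m(s',s)\;.
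\label{eq:rule}
\end{equation}
We call $m$ the {\it rule}. We require $|m|\le\kappa\|B\|$, and $m=0$ for moves outside the set $\bar\Lambda$, defined below, on which $B$ depends. Heat-bath and Metropolis rates are of this form, the latter with $h\to0^+$. The {\it symmetric rule} is $m=0$. The response to a field switched on at $t_w$ is
\begin{equation}
T\chi_{AB}(t,t_w)=\int_{t_w}^t dt'\sum_{s,s'}\pi(s)f_{t'}(s)\,w(s,s')\,\big(\tfrac12\nabla B+m\big)\,\nabla u_{t'}\;.
\label{eq:chi}
\end{equation}
As in~\cite{Cudeku}, the integrated violation of the FDT is
\begin{equation}
I_{AB}(t,t_w)=C_{AB}(t,t)-C_{AB}(t,t_w)-T\chi_{AB}(t,t_w)\;.
\label{eq:I}
\end{equation}
In a time sector with effective temperature $T_{\rm eff}=T/X$, the plot of $I_{AB}$ against $C_{AB}$ is a straight line of slope $X-1$. This plot carries the same information as the usual $\chi(C)$.

\subsection{Time and length scales}
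\label{subsec:scales}

Let $\Lambda$ be a set of sites, $\bar\Lambda=\bigcup_{i\in\Lambda}V_i$ and $n=|\bar\Lambda|$. The {\it boundary} of $\Lambda$ is $\bar\Lambda\setminus\Lambda$. We denote by
\begin{equation}
\hat O=\Pi O
\end{equation}
the Gibbs average of $O$ over the spins in $\Lambda$, all the others being fixed. By eq.~(\ref{eq:rates}) the weights in this average depend only on the spins in $\bar\Lambda$. If $O$ depends on $\bar\Lambda$, then $\hat O$ depends only on the boundary. The letter $K$ stands for constants that depend only on $q$, $z$, $w_\pm$, $\kappa$ and $n$. They may change from line to line, and they grow at most exponentially with $n$.

The entropy production rate at site $i$ is
\begin{equation}
\sigma_i(t)=\frac12\sum_{{\rm moves\ at}\ i}\pi(s)\,w(s,s')\,\nabla f_t\;\nabla\ln f_t\;\ge0\;.
\end{equation}
For $t\ge t_w>1$ we set
\begin{equation}
\sigma=\sum_{i\in\bar\Lambda}\sigma_i\;,\qquad
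\Sigma=\int_{t_w-1}^{t}dt'\,\sigma(t')\;,\qquad
\delta=\sqrt\Sigma+\Sigma\;.
\label{eq:delta}
\end{equation}
Thus $\Sigma$ is the entropy produced in $\bar\Lambda$ during the experiment, in the {\it unperturbed} system.

The parameter $\delta$ is small at long times. The excess free-energy density in units of $T$ is $D(t)=N^{-1}\pi(f_t\ln f_t)$. It satisfies $\sum_i\sigma_i=-N\dot D$ and $0\le D\le\ln(qw_+/w_-)$. If $\Lambda$ is a ball of fixed radius and $n$ bounds the size of $\bar\Lambda$, the average of $\Sigma$ over the centre of the ball obeys
\begin{equation}
\frac1N\sum_{\rm centres}\Sigma\;\le\; n\,[D(t_w-1)-D(t)]\;.
\label{eq:small}
\end{equation}
Take $N\to\infty$ first, along a subsequence if needed. The limiting $D$ is bounded and non-increasing, so the right-hand side vanishes as $t_w\to\infty$, {\it uniformly in $t$}. The system need not approach the equilibrium free energy for this to hold.

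\section{Insight}
\label{sec:insight}

A perturbation that does not change the partition function of $\Lambda$ can be undone by re-equilibrating $\Lambda$. What is left over acts only locally and preserves the Gibbs measure, and we show that its accumulated effect is bounded by $\delta$. The method has two antecedents: the use of the free energy as a Lyapunov function~\cite{Holley}, and the subtraction of a time derivative to leave a remainder controlled by the entropy production, familiar from hydrodynamic limits~\cite{KL}.

\subsection{Local equilibrium}
\label{subsec:local}

A {\it block} is a set of configurations that agree outside $\bar\Lambda$. For a function $O$, let $O_*$ be its minimum over the block, and $\osc O$ its maximum minus its minimum. Both are functions that are constant on blocks. Define
\begin{equation}
\eta=\osc\sqrt f\;,\qquad\qquad Q(O)=\pi\big(f_*\,(\osc O)^2\big)\;.
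\end{equation}
We need five estimates.

\medskip\noindent{\it (i) Oscillations.} Two configurations in a block are joined by at most $n$ moves, and each move changes $\pi$ by a factor of at most $w_+/w_-$. Every configuration therefore carries at least a fraction $(w_-/qw_+)^n$ of the weight of its block. Joining the minimum of $O$ to its maximum and using the Cauchy--Schwarz inequality, we find
\[
(\osc O)^2\le \frac{n}{w_-}\sum_{s\,\in\,{\rm block}}\;\sum_{i\in\bar\Lambda}\Gamma_i(O)(s)\;.
\]
Hence, for any $b\ge0$ that is constant on blocks,
\begin{equation}
\pi\big(b\,(\osc O)^2\big)\le K\sum_{i\in\bar\Lambda}\pi\big(b\,\Gamma_i(O)\big)\;.
\label{eq:poincare}
\end{equation}
The inequality $(x-y)\ln(x/y)\ge4(\sqrt x-\sqrt y)^2$ gives $\pi(\Gamma_i(\sqrt f))\le\sigma_i/2$. Taking $b=1$ and $b=f_*\le f$ in eq.~(\ref{eq:poincare}), we obtain
\begin{equation}
\pi(\eta^2)\le K\sigma\;,\qquad\qquad Q(O)\le K\langle\Gamma(O)\rangle\;.
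\label{eq:i}
\end{equation}

\medskip\noindent{\it (ii) Products.} Since $\osc f=2\eta\sqrt{f_*}+\eta^2$ and $\pi(f_*)\le1$, eq.~(\ref{eq:i}) and the Cauchy--Schwarz inequality give
\begin{equation}
\pi(\osc f)\le K(\sqrt\sigma+\sigma)\;,\qquad
\pi(\osc f\,\osc O)\le K\big[\sqrt{\sigma\,Q(O)}+\sigma\|O\|\big]\;.
\label{eq:ii}
\end{equation}

\medskip\noindent{\it (iii) Local operators.} Call an operator ${\cal N}$ {\it local} if it connects only configurations in the same block, and let $\|{\cal N}\|$ be its norm with respect to $\|\cdot\|$. A local operator commutes with multiplication by functions that are constant on blocks. Suppose that, in addition, ${\cal N}1=0$ and $\pi({\cal N}O)=0$ for all $O$. Then ${\cal N}O_*=0$ and $\pi(f_*{\cal N}O)=0$, so
\begin{equation}
|\langle{\cal N}O\rangle|=\big|\pi\big((f-f_*)\,{\cal N}(O-O_*)\big)\big|\le\|{\cal N}\|\;\pi(\osc f\,\osc O)\;.
\label{eq:iii}
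\end{equation}

\medskip\noindent{\it (iv) Observables with $\hat G=0$.} For any function $\phi$ one has $\pi(f_*\phi_*G)=0$, because $f_*\phi_*$ does not depend on the spins in $\Lambda$. Therefore
\[
\langle G\phi\rangle=\pi\big(f_*G(\phi-\phi_*)\big)+\pi\big((f-f_*)G\phi\big)\;.
\]
Using $0\le f-f_*\le2\eta\sqrt f$ and eq.~(\ref{eq:i}), we get
\begin{equation}
\langle G\phi\rangle^2\le K\|G\|^2\,\big[\langle\Gamma(\phi)\rangle+\sigma\langle\phi^2\rangle\big]\;.
\label{eq:iv}
\end{equation}

\medskip\noindent{\it (v) The distribution at a given instant.} If $i\notin\bar\Lambda$, then $V_i$ does not meet $\Lambda$. In this case $L_i$ commutes with $\Pi$, and also with multiplication by any function of the spins in $\bar\Lambda$. The commutator $[L,\Pi]=\sum_{i\in\bar\Lambda}[L_i,\Pi]$ is thus local and annihilates constants, whence $|[L,\Pi]f|\le K\osc f$. The function $y=f-\Pi f$ satisfies $|y|\le\osc f$ and $\partial_ty=Ly+[L,\Pi]f$. For $t_2\le t_1$ this implies
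\[
\pi(|y_{t_1}|)\le\pi(\osc f_{t_2})+K\int_{t_2}^{t_1}dt'\,\pi(\osc f_{t'})\;.
\]
We average over $t_2\in[t_1-1,t_1]$ and use eq.~(\ref{eq:ii}). The result is
\begin{equation}
\pi\big(|f_{t_1}-\Pi f_{t_1}|\big)\le K\delta\qquad\mbox{for all } t_1\in[t_w,t]\;.
\label{eq:v}
\end{equation}
In particular $|\langle O\rangle_{t_1}-\langle\hat O\rangle_{t_1}|\le K\delta\|O\|$.

\subsection{Beyond linear response}

It is convenient to start with perturbations of finite size. At time $t_w$ we change $H$ into $H+U$, where $U$ depends on the spins in $\bar\Lambda$. The new rates $w'$ satisfy detailed balance for $H+U$ and equal $w$ for moves outside $\bar\Lambda$. They are otherwise arbitrary, and we enlarge the interval $[w_-,w_+]$ so that it contains them. Primes refer to this perturbed evolution. The size of the perturbation is
\begin{equation}
\varepsilon=\|\psi-1\|+\max|w'-w|\;,\qquad\qquad \psi=e^{-\beta U}\;.
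\end{equation}
We call $U$ {\it neutral} if $\Pi\psi=1$, that is, if the partition function of $\Lambda$ is unchanged for every boundary configuration. Any $U$ becomes neutral once its free energy $-T\ln\Pi e^{-\beta U}$, a function of the boundary, is subtracted from it.

\medskip\noindent{\bf Theorem 1.} {\it For every neutral $U$, every observable $A$, local or not, and all $t\ge t_w>1$,}
\begin{equation}
\Big|\,\big\langle e^{-\beta U(t_w)}A(t)\big\rangle'-\big\langle e^{-\beta U(t)}A(t)\big\rangle\,\Big|\;\le\;K\,\varepsilon\,\|A\|\,\delta\;.
\label{eq:thm1}
\end{equation}

\medskip
In equilibrium the left-hand side vanishes for any $U$. This identity generates the non-linear fluctuation-dissipation relations for a step perturbation~\cite{BK}. The theorem says that for neutral perturbations it survives aging, with the {\it bath} temperature.

\medskip\noindent{\it Proof.} Take $\|A\|=1$ and let $v_{t'}=e^{(t-t')L'}A$, so that $\|v\|\le1$. Introduce
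\begin{equation}
{\cal T}O=O+\Pi[(\psi-1)O]\;,\qquad\qquad {\cal T}_0O=\Pi(\psi O)\;.
\end{equation}
Both operators are local, and both commute with $L_i=L_i'$ for $i\notin\bar\Lambda$. They satisfy $\pi({\cal T}O)=\pi({\cal T}_0O)=\pi(\psi O)$ and, by neutrality, ${\cal T}1={\cal T}_01=1$. Consequently
\begin{equation}
{\cal N}=L{\cal T}-{\cal T}L'=\sum_{i\in\bar\Lambda}(L_i{\cal T}-{\cal T}L_i')
\end{equation}
is local and ${\cal N}1=0$. Also $\pi({\cal N}O)=-\pi(\psi L'O)=0$, since $\psi\pi$ is stationary for $L'$. The same three properties hold for ${\cal N}_0=L{\cal T}_0-{\cal T}_0L'$. The bounds $\|{\cal T}-1\|\le\varepsilon$ and $\|L_i-L_i'\|\le2q\varepsilon$ give $\|{\cal N}\|\le K\varepsilon$, while $\|{\cal N}_0\|\le K$. Estimate (iii) therefore applies to both operators.

We first bound the two integrals
\[
Y=\int_{t_w}^tdt'\,Q(v_{t'})\;,\qquad\qquad Z=\int_{t_w}^tdt'\,\pi(\osc f_{t'}\,\osc v_{t'})\;.
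\]
From $\partial_{t'}v^2=-L'(v^2)+\Gamma'(v)$ it follows that
\begin{equation}
\frac{d}{dt'}\langle{\cal T}_0v^2\rangle=\langle{\cal T}_0\Gamma'(v)\rangle+\langle{\cal N}_0v^2\rangle\;.
\label{eq:energy}
\end{equation}
One move changes $\psi$ by a factor of at most $(w_+/w_-)^2$, and $\Pi\psi=1$; thus $\psi\ge1/K$. By eq.~(\ref{eq:poincare}), the first term on the right of eq.~(\ref{eq:energy}) is at least
\[
\pi\big(f_*\,\psi\,\Gamma'(v)\big)\ge Q(v)/K\;.
\]
The second term is at most $K\pi(\osc f\,\osc v)$ in absolute value, by eq.~(\ref{eq:iii}) and $\osc v^2\le2\osc v$. As $0\le{\cal T}_0v^2\le1$, integration of eq.~(\ref{eq:energy}) yields $Y\le K(1+Z)$. On the other hand, eq.~(\ref{eq:ii}) gives $Z\le K(\sqrt{\Sigma Y}+\Sigma)$. Both integrals are finite, so these two inequalities imply
\begin{equation}
Y\le K(1+\Sigma)\;,\qquad\qquad Z\le K\delta\;.
\end{equation}
The length of the time interval does not appear in these bounds.

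Next, $d\langle{\cal T}v\rangle/dt'=\langle{\cal N}v\rangle$, and eq.~(\ref{eq:iii}) gives
\begin{equation}
\big|\langle{\cal T}A\rangle_t-\langle{\cal T}v_{t_w}\rangle_{t_w}\big|\le K\varepsilon Z\le K\varepsilon\delta\;.
\end{equation}
At the two ends of the interval we may replace ${\cal T}$ by $\psi$. Indeed, by eq.~(\ref{eq:v}),
\[
|\langle{\cal T}O\rangle-\langle\psi O\rangle|=\big|\pi\big((\Pi f-f)(\psi-1)O\big)\big|\le K\varepsilon\delta\|O\|\;.
\]
Finally, $\langle\psi v_{t_w}\rangle_{t_w}=\langle\psi(t_w)A(t)\rangle'$. This proves eq.~(\ref{eq:thm1}). \hfill$\square$

\subsection{Linear response}

\noindent{\bf Theorem 2.} {\it Let $B$ depend on the spins in $\bar\Lambda$. For every observable $A$, all $t\ge t_w>1$, and any choice of the rules used for $B$ and for $\hat B$,}
\begin{equation}
\big|I_{AB}(t,t_w)-I_{A\hat B}(t,t_w)\big|\le K\,\|A\|\,\|B\|\,\delta\;.
\label{eq:thm2}
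\end{equation}
{\it In particular, if $\hat B$ is constant, the FDT holds with the bath temperature at all time differences, up to this error.}

\medskip\noindent{\it Proof.} Equation~(\ref{eq:chi}) is linear in the pair $(B,m)$. The difference in eq.~(\ref{eq:thm2}) therefore equals $I_{AF}$, where $F=B-\hat B$ and the rule $m$ is the difference of the two rules. For small $h>0$ take
\[
\psi=1+\beta hF\;,\qquad\qquad w'=w\,\sqrt{\psi(s')/\psi(s)}\;e^{\beta hm}\;.
\]
This perturbation is neutral because $\hat F=0$. It satisfies detailed balance, agrees with eq.~(\ref{eq:rule}) to first order, and has $\varepsilon\le K\beta h\|B\|$. At fixed $N$ and $t$, the expression inside the absolute value in eq.~(\ref{eq:thm1}) is
\[
h\,[\beta C_{AF}(t,t_w)+\chi_{AF}(t,t_w)-\beta C_{AF}(t,t)]+O(h^2)=-\beta h\,I_{AF}+O(h^2)\;.
\]
Divide by $\beta h$ and let $h\to0$. For the last assertion, note that $I_{A\hat B}=0$ when $\hat B$ is constant and the symmetric rule is used for it. \hfill$\square$

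\subsection{The parametric construction}
\label{subsec:parametric}

To compare two fluctuation-dissipation plots we must also replace $A$ by $\hat A$, and do the same in the correlation. From now on we use the symmetric rule; by Theorem~2 any other rule changes $I$ by at most $K\delta$. The mismatch between the two plots at the times $(t,t_w)$ is
\begin{equation}
{\cal E}(t,t_w)=\max_{A,B}\Big[\,|C_{AB}-C_{\hat A\hat B}|+|I_{AB}-I_{\hat A\hat B}|\,\Big]\;,
\end{equation}
where $A$ and $B$ run over the functions of the spins in $\bar\Lambda$ with norm at most one.

\medskip\noindent{\bf Theorem 3.} {\it Let $\theta>1$ and $1\le\tau'\le\tau$. Average uniformly over $t_w\in[\theta,\theta+\tau']$ and $t\in[\theta+\tau',\theta+\tau'+\tau]$. Then}
\begin{equation}
\overline{{\cal E}^2}\le K\Big(\delta^2+\frac1{\tau'}\Big)\;,
\label{eq:thm3}
\end{equation}
{\it where $\delta$ is computed from the entropy produced in $\bar\Lambda$ during $[\theta-1,\theta+\tau'+\tau]$. The same bound holds if $C$ and $I$ are defined with connected correlations.}

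\medskip
There is no condition relating $\theta$ to $\tau$. The theorem covers time differences that are much shorter than, comparable to, or much longer than the age.

\medskip\noindent{\it Proof.} Expanding $A$ and $B$ in the indicator functions of the configurations of $\bar\Lambda$, of which there are at most $q^n$, we see that it suffices to treat one pair. Put $G=A-\hat A$ and $F=B-\hat B$. Then
\[
C_{AB}-C_{\hat A\hat B}=C_{AF}+C_{G\hat B}\;,\qquad\qquad I_{AB}-I_{\hat A\hat B}=I_{AF}+I_{G\hat B}\;.
\]
Theorem~2 gives $|I_{AF}|\le K\delta$. We bound the other three terms in turn.

\medskip
{\it The term $C_{AF}=\langle Fu_{t_w}\rangle_{t_w}$.} At fixed $t$ one has $d\langle u^2\rangle/dt'=\langle\Gamma(u)\rangle$. The time integral of $\langle\Gamma(u)\rangle$ is thus at most one, and eq.~(\ref{eq:iv}) gives
\begin{equation}
\int dt_w\;C_{AF}^2\le K(1+\Sigma)\;.
\label{eq:a}
\end{equation}

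{\it The term $C_{G\hat B}$.} We use the following identity. If $\partial_tg=Lg+S$ and $\phi=g/f$, then $\langle\phi^2\rangle=\pi(g^2/f)$, and the self-adjointness of $L$ gives
\begin{equation}
\frac{d}{dt}\langle\phi^2\rangle=\pi\big(2\phi Lg-\phi^2Lf\big)+2\pi(\phi S)=-\langle\Gamma(\phi)\rangle+2\pi(\phi S)\;.
\label{eq:score}
\end{equation}
At fixed $t_w$ take $g=e^{(t-t_w)L}(\hat Bf_{t_w})$. Then $S=0$, $|\phi|\le1$ and $C_{G\hat B}=\langle G\phi\rangle_t$. Equations~(\ref{eq:iv}) and (\ref{eq:score}) give
\begin{equation}
\int dt\;C_{G\hat B}^2\le K(1+\Sigma)\;.
\label{eq:b}
\end{equation}

{\it The term $I_{G\hat B}$.} Now let $u_{t'}=e^{(t-t')L}G$. We have
\[
\partial_{t'}C_{G\hat B}=\langle L(\hat Bu)-\hat BLu\rangle=\sum_{s,s'}\pi(s)f(s)\,w\,\nabla\hat B\;u(s')\;.
\]
Subtract the integrand of eq.~(\ref{eq:chi}). What remains is
\[
\tfrac12\sum_{s,s'}\pi(s)f(s)\,w\,\nabla\hat B\;[u(s)+u(s')]=\pi(uS)\;,\qquad
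S(s)=-\tfrac12\sum_{s'}w\,\nabla\hat B\,\nabla f\;,
\]
where we exchanged $s$ and $s'$ in the term containing $u(s')$. Hence $I_{G\hat B}=\pi(Gg_t)$, with $\partial_tg=Lg+S$ and $g_{t_w}=0$.

Only moves in $\bar\Lambda$ contribute to $S$, so $|S|\le K\osc f\le K\eta\,(2\sqrt f+\eta)$. We split the source as $S=S_1+S_2$, with $S_1=2\sqrt f\,S/(2\sqrt f+\eta)$. Then $|S_1|\le K\eta\sqrt f$ and $|S_2|\le K\eta^2$. Let $g=g_1+g_2$ be the corresponding splitting of the solution. By eq.~(\ref{eq:i}),
\[
\pi(|g_2|)\le\int dt'\,\pi(|S_2|)\le K\Sigma\;.
\]
For $\phi=g_1/f$, eq.~(\ref{eq:i}) gives $|\pi(\phi S_1)|\le K\sqrt{\sigma\langle\phi^2\rangle}$. The time interval has length at most $2\tau$, so $\int dt'\sqrt\sigma\le\sqrt{2\tau\Sigma}$. Equation~(\ref{eq:score}) then yields, successively,
\[
\langle\phi^2\rangle\le K\tau\Sigma\;,\qquad\qquad\int dt\,\langle\Gamma(\phi)\rangle\le K\tau\Sigma\;.
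\]
Applying eq.~(\ref{eq:iv}) to $\pi(Gg_1)=\langle G\phi\rangle$, we conclude that
\begin{equation}
\int dt\;I_{G\hat B}^2\le K\tau(\Sigma+\Sigma^2)\le K\tau\delta^2\;.
\label{eq:c}
\end{equation}

Divide eq.~(\ref{eq:a}) by $\tau'$, and eqs.~(\ref{eq:b}) and (\ref{eq:c}) by $\tau$, and average over the remaining time. This gives eq.~(\ref{eq:thm3}). Passing to connected correlations adds differences of products of one-time averages, and these are at most $K\delta$ by eq.~(\ref{eq:v}). \hfill$\square$

\medskip
We call a sequence of systems and times {\it regular} for $\Lambda$ if $\delta\to0$ and ${\cal E}\to0$ along it. Let $N\to\infty$, and then $\theta,\tau'\to\infty$. By eqs.~(\ref{eq:small}) and (\ref{eq:thm3}) and Markov's inequality, $\delta$ and ${\cal E}$ tend to zero for all but a vanishing fraction of the positions and times. Along a regular sequence, eqs.~(\ref{eq:I}) and (\ref{eq:v}) give eq.~(\ref{eq:main}), with errors that tend to zero.

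\subsection{Optimality}

The power $1/2$ of $\Sigma$ cannot be improved. Take one free Ising spin with $w=1/2$ and $\langle s\rangle_t=ae^{-t}$, and choose $A=1$, $B=s$, $t_w=2$ and $t=3$. Then $\hat B=0$, the violation $I=\langle s\rangle_3-\langle s\rangle_2$ is of order $a$, and $\Sigma$ is of order $a^2$ as $a\to0$.

Nor can the term $I_{A\hat B}$ be dropped from eq.~(\ref{eq:thm2}). Take the $2d$ Ising ferromagnet below $T_c$ in a square of side $\ell$ with plus boundary conditions. Start it from the Gibbs measure with minus boundary conditions. Then $D(0)=O(1/\ell)$, so $\delta\to0$ at typical sites as $\ell\to\infty$, uniformly in $t$. At fixed $t_w$ the bulk is still in the minus phase, while for $t\to\infty$ it is in the plus phase. With $A=1$ and $B=s_i$, the violation therefore tends to twice the spontaneous magnetization.

\section{Requirements}
\label{sec:req}

We now turn to the properties that $T_{\rm eff}$ should have in order to act as a temperature.

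\subsection{Microscopic rule}

The definition must not depend on the arbitrary term $m$ in eq.~(\ref{eq:rule}). This independence was expected to hold at long times~\cite{Corberi}. Theorem~2 shows that two rules give values of $T\chi_{AB}$ that differ by at most $K\delta\|A\|\|B\|$, at all time differences. Theorem~1 with $U=0$ shows that even a finite change of the kinetics inside $\bar\Lambda$ alters any later average by at most $K\delta\|A\|$. These two special cases involve only kinetic barriers, and are local counterparts of the inequalities in~\cite{kinetic}. The results that follow require perturbations of the energy.

\subsection{Local measurements}

Along regular sequences, the plot of $I$ against $C$ for the pair $(A,B)$ coincides with the one for $(\hat A,\hat B)$. Suppose that the boundary observables share an effective temperature $T/X$ in some time sector. This means that, for each pair of them, $I+(1-X)C$ tends to a constant throughout that sector. The same is then true of every pair of observables inside $\Lambda$. {\it A finite region takes the effective temperature of its boundary, whatever its couplings are.}

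Even if the boundary has no single effective temperature, every slope found for an observable inside $\Lambda$ is also found for a boundary observable. This is a maximum principle: no finite region can be hotter or colder than all the observables on its boundary. It is a rigorous counterpart of the spatial equalization of $T_{\rm eff}$ argued for in~\cite{Mori,Parisi}.

\subsection{Thermometer}

The usual thermometer is coupled infinitesimally to many copies of the system~\cite{Cukupe,Cuku3}. Consider instead a probe made of any finite cluster $\Lambda$, attached to a single copy through one Ising spin $s_0$, with couplings of any fixed strength. We place such probes at a positive density, as small as we like, so that eq.~(\ref{eq:small}) makes $\delta$ small for a typical probe.

A function of one Ising spin is affine, so $\hat A=a_0+as_0$ and $\hat B=b_0+bs_0$. For connected functions, Theorem~3 gives
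\begin{equation}
C_{AB}\simeq ab\;C_{s_0s_0}\;,\qquad\qquad I_{AB}\simeq ab\;I_{s_0s_0}\;.
\label{eq:probe}
\end{equation}
All the observables of the probe with $ab\ne0$ have the same fluctuation-dissipation ratio in the aging regime. It is the ratio of the spin to which the probe is attached, in the coupled system, regardless of the internal structure of the probe.

\subsection{Observable dependencies}

Enlarging $\Lambda$ leaves only the dependence of an observable on the Gibbs state. Consider a fixed interaction on $\mathbb Z^d$ and finite systems that exhaust the lattice. Take a sequence that is regular for every box centred at the origin. For translation-invariant rates and initial distribution on a torus, $\Sigma$ does not depend on the position. Theorem~3 and a diagonal argument then show that randomly drawn times give such a sequence, after passing to a subsequence.

We need one further assumption. There is a constant $X_0$ such that, for every local $A$,
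\begin{equation}
\limsup\;T|\chi_{AA}|\le2X_0\|A\|^2\;.
\label{eq:H}
\end{equation}
This holds, for instance, if the correlations are monotonic in the waiting time and all local effective temperatures satisfy $|T_{\rm eff}|\ge T/X_0$.

\medskip\noindent{\bf Theorem 4.} {\it Assume eq.~(\ref{eq:H}), and suppose that there are finitely many extremal Gibbs states $\mu_1,\dots,\mu_k$. Along a subsequence, the connected $C_{AA}$ and $I_{AA}$ converge for all local $A$. Their limits are quadratic forms in the differences $\mu_a(A)-\mu_1(A)$. In particular, for $k=2$ there are numbers $c$ and $\iota$, independent of $A$, such that}
\begin{equation}
(C_{AA},\,I_{AA})\;\to\;[\mu_1(A)-\mu_2(A)]^2\;(c,\,\iota)\;.
\label{eq:thm4}
\end{equation}

\medskip
With two states, all local observables that distinguish them have the same plot up to a change of scale. They therefore have the same effective temperature in every time sector. All other local observables obey the equilibrium FDT.

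\medskip\noindent{\it Proof.} Local functions are spanned by a countable family. By eq.~(\ref{eq:H}) and polarization, the symmetrized $C_{AB}$ and $I_{AB}$ converge along a subsequence to bounded bilinear forms. Let $J$ be either of them. Regularity gives $J(A,B)=J(\Pi_{\Lambda'}A,\Pi_{\Lambda'}B)$ for every sufficiently large box $\Lambda'$. For $\Lambda\subset\Lambda'$ one has $\Pi_{\Lambda'}\Pi_\Lambda=\Pi_{\Lambda'}$. It follows that $J(\Pi_\Lambda A,B)=J(A,B)$ for every finite $\Lambda$.

At fixed $B$, the Riesz theorem represents $J(\cdot,B)$ by a finite signed measure $\nu$, which satisfies $\nu\Pi_\Lambda=\nu$. Then $|\nu|\le|\nu|\Pi_\Lambda$, and equality holds because both sides have the same total mass. Thus $|\nu|\pm\nu$ are non-negative solutions of the DLR equations, that is, multiples of Gibbs states. Every Gibbs state is a mixture of extremal ones~\cite{Georgii}, so $\nu$ is a linear combination of the $\mu_a$.

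By symmetry, $J$ depends on each of its arguments only through the $k$ averages $\mu_a$. Connected functions vanish on constants, so only the differences of these averages enter. \hfill$\square$

\section{Measurements}
\label{sec:meas}

We have not performed simulations. The following consequences can be compared with existing or future data.

\subsection{Coarsening}

Below $T_c$ the square-lattice Ising ferromagnet has exactly two extremal Gibbs states~\cite{AH}. Under assumption (\ref{eq:H}), eq.~(\ref{eq:thm4}) therefore applies to it. The square-lattice $q$-state Potts model below $T_c$ has exactly $q$ extremal states~\cite{Potts}. If the rates and the initial distribution are symmetric under permutations of the colours, so are the quadratic forms of Theorem~4. An invariant quadratic form in the differences is unique up to a factor, and there is again a single plot.

For a heterogeneous ferromagnet with two states and local magnetizations $\pm M_i$, eq.~(\ref{eq:thm4}) makes both $C_{s_is_i}$ and $1-T\chi_{s_is_i}$ proportional to $M_i^2$ after a symmetric quench. At given times the points $(C,T\chi)$ of the different sites then lie on one line through $(0,1)$. This alignment was proposed as an ansatz, and observed numerically, in~\cite{Mori}.

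\subsection{Relaxation in frustrated magnets}

Theorems~1--3 do not use assumption (\ref{eq:H}) or any information on the Gibbs states, so they apply to spin glasses. Take $\Lambda=\{i\}$, and let $h_i$ be the local field on an Ising spin. With $\hat s_i=\tanh\beta h_i$, eq.~(\ref{eq:main}) becomes
\begin{equation}
C_{s_is_i}\simeq C_{\hat s_i\hat s_i}\;,\qquad\qquad
T\chi_{s_is_i}\simeq T\chi_{\hat s_i\hat s_i}+1-\langle\hat s_i^2\rangle\;.
\end{equation}
If spin $i$ is coupled only to spin $j$, with strength $J_{ij}$, this reduces to
\begin{equation}
\frac{C_{s_is_i}}{C_{s_js_j}}\simeq\frac{1-T\chi_{s_is_i}}{1-T\chi_{s_js_j}}\simeq\tanh^2\beta J_{ij}\;,
\end{equation}
as long as the denominators stay away from zero. The coupling need not be weak.

\subsection{Trap and kinetically constrained models}

The usual examples of observable dependence lie outside our hypotheses. In the trap model the energy is unbounded, so there is no analogue of eq.~(\ref{eq:small}). In kinetically constrained models, and in the Ising chain at $T=0$, some rates vanish and $w_-=0$.

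\section{Conclusions}
\label{sec:concl}

We have shown that, in spin systems with bounded finite-range interactions, the violation of the FDT is unchanged when the observables are averaged over a finite region at fixed boundary. Only two ingredients were used, locality and the boundedness of the free energy. The bound of~\cite{Cudeku} applies to all observables but only to short time differences. Ours holds at all time differences and identifies the part of an observable that can violate the FDT. The inheritance of $T_{\rm eff}$ by finite regions and probes, and its independence of the perturbation rule, follow without further assumptions.

This is not a complete zeroth law. We have not proved that a finite $T_{\rm eff}\ne T$ exists in any given model. Nor have we proved that inequivalent boundary observables share one effective temperature when there are many Gibbs states, as may happen in spin glasses. Theorem~4 rests on the bound (\ref{eq:H}), which we have not derived. The replacement of the measured observable in Theorem~3 holds for most times, and we do not know whether it holds for all of them. The constants grow exponentially with the volume of the region, so the estimates are useful only while this volume is at most logarithmic in $1/\Sigma$. Extensions to continuous degrees of freedom and to weakly driven systems remain to be worked out.

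\end{document}
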